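\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cat}{\mathrm{Cat}}
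\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hc}{hc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}

\title[Classifying spaces of monoids with symmetry]{Classifying spaces of monoids with symmetry:\\ The equivariant Fiedorowicz and McDuff theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which equivariant homotopy types are classifying spaces of monoids on which a group $G$ acts by automorphisms and anti-automorphisms.
For finite $G$, a finite $G$-complex comes from a finite monoid exactly when the fixed sets of the order-preserving subgroups are simply connected and the remaining fixed sets are connected.
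This extends Ben-Bassat's recent solution of a conjecture of Fiedorowicz.
We then prove the corresponding extension of McDuff's theorem on arbitrary monoids.
As a special case, we characterize the classifying spaces of dagger categories, and the finite $C_2$-complexes which arise from finite dagger categories.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

McDuff proved that every connected CW complex is homotopy equivalent to the classifying space of a discrete monoid \cite{McD79}.
Fiedorowicz gave a functorial construction, and conjectured that the monoid can be taken finite when the complex is finite and simply connected \cite[p.~323]{Fie84}.
After partial results of Sweeney and of Martinian--Steinberg, the conjecture was proved by Ben-Bassat \cite{BB26}, to whom we refer for the history.

Monoids often carry symmetries, and some of these reverse the order of multiplication, as transposition of matrices does.
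The classifying space is then an equivariant space.
For an involution it is the Real classifying space studied in \cite{Moi13,DMPR21}.
The aim of this paper is to solve the realization problems of Fiedorowicz and McDuff for such symmetries.
We have not seen the equivariant problem stated as a conjecture, and we know of no earlier realization theorem for finite monoids with a group action or for discrete monoids with an anti-automorphism.
The construction of \cite{BB26} does not give one.
It makes choices cell by cell, and it rests on categories of simplices, which are not self-dual.

\subsection*{The main theorems}

Fix a discrete group $G$ and a homomorphism $w:G\to\{\pm1\}$.
An element or subgroup of $G$ is \emph{even} if it lies in $\ker w$, and \emph{odd} otherwise.
A \emph{$(G,w)$-monoid} is a monoid on which even elements act by automorphisms and odd elements by anti-automorphisms.
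The central result is the equivariant form of Fiedorowicz's conjecture, together with its converse.

\begin{thmA}[Theorem~\ref{thm.finite}]
Let $G$ be finite and let $X$ be a finite $G$-complex.
The following conditions are equivalent:
\begin{enumerate}
\item $X\simeq_G BM$ for a finite $(G,w)$-monoid $M$;
\item $X\simeq_G BM$ for a finite aperiodic $(G,w)$-monoid $M$;
\item $X^H$ is simply connected for every even $H\leq G$, and connected for every odd $H\leq G$.
\end{enumerate}
\end{thmA}

For the trivial group, the implication $(3)\Rightarrow(2)$ is \cite[Theorem~C]{BB26}.
Our argument does not use that theorem and gives a new proof of it.
For odd $H$, the fixed set must be connected, but its fundamental group can be any finitely presented group (Example~\ref{ex.final}).

Without finiteness, only the evident restrictions remain.

\begin{thmB}[Theorems~\ref{thm.mcduff} and~\ref{thm.aperiodic}]
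A $G$-complex $X$ is $G$-homotopy equivalent to the classifying space of a $(G,w)$-monoid if and only if $X^G$ is nonempty and $X^H$ is connected for every even $H\leq G$.
The monoid can be taken aperiodic if and only if $X$ satisfies condition~(3) of Theorem~A.
\end{thmB}

For the group of order two, these results classify the homotopy types of dagger categories.

\begin{thmC}[Corollary~\ref{cor.dagger}]
A $C_2$-complex is equivalent to the classifying space of a dagger category if and only if each of its components contains a fixed point.
A finite $C_2$-complex is equivalent to the classifying space of a finite dagger category if and only if each component is simply connected and meets the fixed set in a connected space.
\end{thmC}

All the monoids come from one construction.
We replace the category of simplices by a self-dual category over $\Delta\times\Delta^{\op}$, which is a two-sided Grothendieck construction in the sense of Street \cite{Str74}.
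In the cases we need, one object of this category is a retract of all the others.
The wedge of all objects along it is a new object whose endomorphism monoid has the same equivariant classifying space.
Two devices are taken from \cite{BB26}: truncating $\Delta$ to obtain finiteness, and passing to the endomorphisms of an object of which all others are retracts.
The wedge is a quotient of a consolidation of the category, a standard construction in semigroup theory \cite{Law11}.

\subsection*{Organization}

The sections have the following content:
\begin{itemize}
\item Section~\ref{sec.review} fixes the equivariant classifying space and states the results quoted from the literature;
\item Section~\ref{sec.wedge} turns a based category into a monoid;
\item Section~\ref{sec.twosided} introduces the two-sided construction and computes its equivariant homotopy type;
\item Section~\ref{sec.finite} treats aperiodic and finite monoids and proves Theorem~A;
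\item Section~\ref{sec.mcduff} completes the proofs of Theorems~B and~C.
\end{itemize}

\subsection*{Notation}

The following conventions are in force:
\begin{itemize}
\item connected spaces are nonempty, and a $G$-complex is a $G$-CW complex;
\item a \emph{$G$-equivalence} is a $G$-map which is a weak equivalence on all fixed sets.
Between $G$-complexes it is a $G$-homotopy equivalence, and we then write $\simeq_G$;
\item for $H\leq G$ we put $H_0:=H\cap\ker w$;
\item $\Delta_{\leq n}\subseteq\Delta$ is the full subcategory on $[0],\dots,[n]$, and $\Delta_{\leq\infty}=\Delta$;
\item for $\theta:[k]\to[l]$ we put $\bar\theta(i):=l-\theta(k-i)$.
We write $0:[0]\to[k]$ for the first vertex and ${!}:[k]\to[0]$ for the unique map;
\item a simplicial set is \emph{finite} if it has finitely many nondegenerate simplices, and \emph{$k$-reduced} if it has exactly one simplex in each degree $\leq k$;
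\item a monoid is \emph{aperiodic} if each element $m$ satisfies $m^k=m^{k+1}$ for some $k$;
\item for a subcategory $\cC\subseteq\cD$ and $d\in\cD$, the category of arrows $c\to d$ with $c\in\cC$ is denoted by $\cC/d$.
\end{itemize}

\section{Review of classifying spaces with reversal}\label{sec.review}

This section collects the standard material on which the proofs depend.

\subsection{Actions with reversal and their fixed sets}

\begin{definition}
We use the following kinds of action:
\begin{itemize}
\item a \emph{$(G,w)$-category} is a small category with an action of $G$ on objects and morphisms, such that even elements act by covariant functors and odd elements by contravariant functors;
\item a \emph{dagger category} is a $(C_2,w)$-category, with $w$ nontrivial, in which every object is fixed;
\item a \emph{$(G,w)$-simplicial set} is a simplicial set $Y$ with an action of $G$ on each $Y_k$, such that $g(\theta^*y)$ equals $\theta^*(gy)$ for even $g$ and $\bar\theta^*(gy)$ for odd $g$.
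If $w$ is trivial, we call it a \emph{$G$-simplicial set}.
\end{itemize}
The group acts on $|Y|$, with odd elements reversing the barycentric coordinates.
The nerve of a $(G,w)$-category $\cC$ is a $(G,w)$-simplicial set, so $B\cC$ is a $G$-space.
\end{definition}

\begin{notation}
We write:
\begin{itemize}
\item $\sd Y$ for the edgewise subdivision, $(\sd Y)_k:=Y([k]\star[k]^{\op})$;
\item $\Tw(\cC)$ for the category whose objects are the morphisms of $\cC$, and whose morphisms $f\to\bar f$ are the pairs $(u,v)$ with $f=v\bar fu$.
Thus $N\Tw(\cC)=\sd N\cC$;
\item $\Sym(\cC)$, when $\cC$ has an involutive contravariant functor $\dagger$, for the category whose objects are the morphisms $h:c\to c^\dagger$ with $h^\dagger=h$.
A morphism $h_0\to h$ is a morphism $u$ with $h_0=u^\dagger hu$.
\end{itemize}
\end{notation}

\begin{lemma}\label{lem.fixed}
Let $Y$ be a $(G,w)$-simplicial set and $\cC$ a $(G,w)$-category.
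\begin{enumerate}
\item $\sd Y$ is a $G$-simplicial set, and $|\sd Y|\cong|Y|$ as $G$-spaces.
\item If $H$ is even, then $|Y|^H=|Y^H|$ and $(B\cC)^H=B(\cC^H)$.
\item If $H$ is odd, then $(B\cC)^H\cong B\Sym(\cC^{H_0})$, where $\dagger$ is the action of any odd element of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operators $\theta\star\theta^{\op}$ are invariant under reversal, so $G$ acts simplicially on $\sd Y$.
Segal's homeomorphism \cite[Appendix~1]{Seg73} is
\[
[y,(t_0,\dots,t_k)]\mapsto[y,\tfrac12(t_0,\dots,t_k,t_k,\dots,t_0)].
\]
It is equivariant because the new coordinates are palindromic.

(2) Realization commutes with the fixed points of a simplicial action.

(3) An odd element $g$ acts on the morphisms of $\Tw(\cC)$ by $(u,v)\mapsto(gv,gu)$.
Hence $\Tw(\cC)^H=\Sym(\cC^{H_0})$, and (1) applies.
\end{proof}

\subsection{Results from the literature}

\begin{notation}\label{not.hc}
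Let $F:\cI^{\op}\to\Cat$ be a functor.
The category $\int F$ has objects $(i,x)$ with $x\in F(i)$, and morphisms $(i,x)\to(j,y)$ the pairs of $a:i\to j$ and $x\to a^*y$.
The homotopy colimit $\hc(F)$ is the simplicial set whose $k$-simplices are the pairs of a chain $i_0\to\dots\to i_k$ and an element of $N_kF(i_k)$.
It takes objectwise weak equivalences to weak equivalences.
\end{notation}

\begin{theorem}\label{thm.quoted}
The following statements hold.
\begin{enumerate}
\item \cite[Theorem~A]{Qui73} If $\cC\subseteq\cD$ and $\cC/d$ is contractible for all $d\in\cD$, then $B\cC\to B\cD$ is a homotopy equivalence.
\item \cite[Theorem~1.2]{Tho79} There is a weak equivalence $\hc(F)\to N\int F$, natural in the pair $(\cI,F)$.
\item \cite{Kan57} For a simplicial set $Y$, every map $S^m\to|Y|$ is homotopic to the realization of a simplicial map from an iterated barycentric subdivision of $\partial\Delta^{m+1}$.
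\item \cite[Theorem~A]{Mil84} If $\Gamma$ is a finite group and $X$ is a connected finite-dimensional CW complex, then the space of based maps $B\Gamma\to X$ is weakly contractible.
Hence the inclusion of the constant maps $X\to\Map(B\Gamma,X)$ is a weak equivalence.
\end{enumerate}
\end{theorem}

For $r=1$, the next lemma also appears in \cite[\S2]{BB26}.

\begin{lemma}\label{lem.lastvertex}
Let $r\in\{1,2\}$, and let $Z$ be a presheaf on $\Delta^{\times r}$ whose nondegenerate elements lie over $\cI:=(\Delta_{\leq n})^{\times r}$.
Write $\cI/Z$ for the category of elements of $Z|_{\cI}$.
Then the last-vertex map $N(\cI/Z)\to\diag Z$ is a weak equivalence.
\end{lemma}

\begin{proof}
The map sends a chain $i_0\to\dots\to i_k$ and $z\in Z(i_k)$ to the restriction of $z$ along the images of the last vertices of $i_0,\dots,i_k$, in each coordinate.
Both sides preserve colimits and monomorphisms in $Z$.
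Both are contractible if $Z$ is represented by an object of $\cI$.
In general $Z$ is built by attaching such representables along their boundaries, in order of total degree.
The claim follows by induction on the total degree and the gluing lemma.
\end{proof}

\section{From based categories to monoids}\label{sec.wedge}

Here we show that a category in which one object is a retract of all the others, compatibly with the action, has the equivariant homotopy type of a monoid (Theorem~\ref{thm.wedge}).

\subsection{A one-sided criterion}

The point of the following criterion is that odd subgroups do not occur in its hypothesis.

\begin{lemma}\label{lem.criterion}
Let $\cC$ be a full invariant subcategory of a $(G,w)$-category $\cD$.
\begin{enumerate}
\item If $\cC^H/d$ is contractible for every even $H$ and every $d\in\cD^H$, then $B\cC\to B\cD$ is a $G$-equivalence.
\item The category $\cC^H/d$ is contractible whenever $d$ is a retract, in $\cD^H$, of an object of $\cC^H$.
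\end{enumerate}
\end{lemma}

\begin{proof}
(1) For even $H$, apply Theorem~\ref{thm.quoted}~(1) to $\cC^H\subseteq\cD^H$.
Let $H$ be odd, and let $h:d\to d^\dagger$ be an object of $\Sym(\cD^{H_0})$.
An object of $\Sym(\cC^{H_0})/h$ consists of $u:c\to d$ and $h_0:c\to c^\dagger$ with $h_0=u^\dagger hu$.
Since $\cC$ is full, $u$ is arbitrary and determines $h_0$.
Hence $\Sym(\cC^{H_0})/h\cong\cC^{H_0}/d$, which is contractible.
We conclude by Lemma~\ref{lem.fixed}~(3) and Theorem~\ref{thm.quoted}~(1).

(2) If $d$ is a retract of $c$, then $\cC^H/d$ is a retract of $\cC^H/c$, which has a terminal object.
\end{proof}

\subsection{The wedge monoid}

We now adjoin the wedge of all objects, keeping only those of its endomorphisms which factor through a single summand.
This restriction makes the construction self-dual.

\begin{definition}
A \emph{base} for a $(G,w)$-category $\cC$ consists of a $G$-fixed object $b$ and morphisms $i_c:b\to c$ and $r_c:c\to b$, for every object $c$, such that:
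\begin{itemize}
\item $r_ci_c=\id_b$ and $i_b=r_b=\id_b$;
\item $g(i_c)=i_{gc}$ and $g(r_c)=r_{gc}$ for even $g$;
\item $g(i_c)=r_{gc}$ and $g(r_c)=i_{gc}$ for odd $g$.
\end{itemize}
\end{definition}

\begin{construction}\label{con.wedge}
Let $\cC$ be based, and write $s$ and $t$ for source and target.
Put $e_{c,c}:=\id_c$, and $e_{c',c}:=i_{c'}r_c$ for $c\neq c'$.
The formula
\[
f'\cdot f:=f'\circ e_{s(f'),t(f)}\circ f
\]
is an associative product on the set of all morphisms of $\cC$.

Adjoin an object $*$.
For objects $d$ and $d'$, consider the triples $(d',f,d)$ in which $f$ is a morphism of $\cC$, with $s(f)=d$ if $d\neq*$ and $t(f)=d'$ if $d'\neq*$.
They are composed by $(d'',f',d')(d',f,d):=(d'',f'\cdot f,d)$.
Impose the relations
\begin{align}
(d',f,*)&\sim(d',fr_c,*)&&\text{if }s(f)=b,\label{rel.right}\\
(*,f,d)&\sim(*,i_cf,d)&&\text{if }t(f)=b,\label{rel.left}
\end{align}
for all objects $c$ of $\cC$.
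Finally, adjoin an identity morphism of $*$.
We denote the result by $\cD(\cC)$, and put $M(\cC):=\End_{\cD(\cC)}(*)$.
\end{construction}

\begin{lemma}\label{lem.wedge}
The construction has the following properties.
\begin{enumerate}
\item $\cD(\cC)$ is a $(G,w)$-category with $*$ fixed, and $\cC$ is a full invariant subcategory.
\item For even $H$ we have $\cD(\cC)^H=\cD(\cC^H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $r_{c'}e_{c',c}=r_c$ for all $c$ and $c'$.
If $s(f)=b$, it follows for every $h$ that
\[
(fr_c)\cdot h=fr_{t(h)}h=f\cdot h
\quad\text{and}\quad
h\cdot(fr_c)=(h\cdot f)r_c .
\]
So composition respects \eqref{rel.right}, and dually it respects \eqref{rel.left}.
No relation affects the triples between objects of $\cC$.

Let $g$ send $(d',f,d)$ to $(gd',gf,gd)$ if $g$ is even, and to $(gd,gf,gd')$ if $g$ is odd.
For odd $g$ we have $g(e_{c',c})=e_{gc,gc'}$, and hence $g(f'\cdot f)=gf\cdot gf'$.
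Odd elements exchange the two relations.
This defines the action.

(2) For $f:c\to c'$, put $\rho(f):=fi_c$ if $f=fi_cr_c$, and $\rho(f):=f$ otherwise.
Dually, put $\lambda(f):=r_{c'}f$ if $f=i_{c'}r_{c'}f$, and $\lambda(f):=f$ otherwise.
Since $r_c$ is a split epimorphism, for $s(f)=b$ we have $\lambda(fr_c)=\lambda(f)r_c$ and $\rho(fr_c)=f=\rho(f)$.
The dual formulas hold for $t(f)=b$, and it follows that $\lambda$ and $\rho$ commute.

The \emph{normal form} of $(d',f,d)$ is obtained by applying $\rho$ if $d=*$ and $\lambda$ if $d'=*$.
It is equivalent to the given triple, and the preceding formulas show that it is unchanged by \eqref{rel.right} and \eqref{rel.left}.
Thus each class has a unique representative in normal form.
The action preserves normal forms.
So a class is fixed by $H$ exactly when its normal form is, that is, when it is a normal form for the based category $\cC^H$.
\end{proof}

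\begin{theorem}\label{thm.wedge}
Let $\cC$ be a based $(G,w)$-category.
\begin{enumerate}
\item $M(\cC)$ is a $(G,w)$-monoid, and $BM(\cC)\simeq_G B\cC$.
\item If $\cC$ is finite, then so is $M(\cC)$.
\item If $\End(b)$ is trivial and every $\End(c)$ is aperiodic, then $M(\cC)$ is aperiodic.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We apply Lemma~\ref{lem.criterion} to the two inclusions $\cC\subseteq\cD(\cC)\supseteq M(\cC)$.
By Lemma~\ref{lem.wedge}~(2), it is enough to check its hypothesis for the trivial subgroup and an arbitrary based category.

Every $c\in\cC$ is a retract of $*$, by means of $(*,\id_c,c)$ and $(c,\id_c,*)$.
This settles the second inclusion.

For the first, only $\cC/*$ needs attention.
The presheaf $\cD(\cC)(-,*)$ on $\cC$ is obtained by gluing the representables $\cC(-,c)$ along the monomorphisms $i_c:\cC(-,b)\to\cC(-,c)$.
Hence $N(\cC/*)$ is a union of the contractible simplicial sets $N(\cC/c)$, any two of which meet in the contractible simplicial set $N(\cC/b)$.
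So it is contractible.

(2) Every element other than the identity is represented by a morphism of $\cC$.

(3) Let $f:c\to c'$.
If $c=c'$, the powers of $f$ are computed in $\End(c)$.
Otherwise $r_{c'}fi_c=\id_b$, and so $f\cdot f\cdot f=fi_c(r_{c'}fi_c)r_{c'}f=f\cdot f$.
\end{proof}

\section{The two-sided Grothendieck construction}\label{sec.twosided}

This section attaches a self-dual category to a bisimplicial category with symmetry.
We give a simple condition under which it is based (Lemma~\ref{lem.based}), and then identify its classifying space (Theorem~\ref{thm.twosided}).

\subsection{The construction and its base}

\begin{definition}
A \emph{bisimplicial $(G,w)$-category} is a functor $\cK:(\Delta\times\Delta)^{\op}\to\Cat$ with an action of $G$ of the following form:
\begin{itemize}
\item an even $g$ acts by functors $\cK_{p,q}\to\cK_{p,q}$, with $g(\alpha,\beta)^*=(\alpha,\beta)^*g$;
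\item an odd $g$ acts by contravariant functors $\cK_{p,q}\to\cK_{q,p}$, with $g(\alpha,\beta)^*=(\beta,\alpha)^*g$.
\end{itemize}
Then $[k]\mapsto N_k\Tw(\cK_{k,k})$ is a $G$-simplicial set, and we denote its realization by $\|\cK\|$.
If $\cK=\Pi$ takes values in sets, then $\|\Pi\|=|\diag\Pi|$.
\end{definition}

\begin{construction}\label{con.E}
For $n\leq\infty$, the category $\cE_n(\cK)$ has as objects the triples $(p,q,x)$ with $p,q\leq n$ and $x\in\cK_{p,q}$.
A morphism $(p,q,x)\to(p',q',x')$ is a triple $(\alpha,\beta,m)$ with
\[
\alpha:[p]\to[p'],\qquad\beta:[q']\to[q],\qquad
m:(1,\beta)^*x\to(\alpha,1)^*x'\ \text{ in }\cK_{p,q'}.
\]
Composition is given by
\[
(\alpha',\beta',m')(\alpha,\beta,m):=\bigl(\alpha'\alpha,\ \beta\beta',\ (\alpha,1)^*m'\circ(1,\beta')^*m\bigr).
\]
Even elements act on $x$ and $m$.
An odd element $g$ sends $(p,q,x)$ to $(q,p,gx)$ and $(\alpha,\beta,m)$ to $(\beta,\alpha,gm)$.
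This makes $\cE_n(\cK)$ a $(G,w)$-category.
\end{construction}

\begin{lemma}\label{lem.based}
If all the categories $\cK_{p,0}$ and $\cK_{0,q}$ have exactly one object, then $\cE_n(\cK)$ is based.
\end{lemma}

\begin{proof}
Let $b$ be the unique object with $p=q=0$.
For $c=(p,q,x)$, put $i_c:=(0,{!},\id)$ and $r_c:=({!},0,\id)$.
Their third entries are the identities of the unique objects of $\cK_{0,q}$ and $\cK_{p,0}$.
The required equations follow from the formulas of Construction~\ref{con.E}.
\end{proof}

\subsection{The equivariant homotopy type}

Neither projection of $\cE_n(\cK)$ to a simplex category is equivariant, so we pass to the twisted arrow category first.

\begin{notation}
Put $\cE:=\cE_n(\cK)$ and $\cI:=\Delta_{\leq n}\times\Delta_{\leq n}$, with odd elements exchanging the two factors of $\cI$.
Define an equivariant functor $P:\Tw(\cE)\to\cI$ as follows.
An object $f:(p,q,x)\to(p',q',x')$ is sent to $(p,q')$.
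A morphism $(U,V)$ is sent to the pair formed by the first entry of $U$ and the second entry of $V$.
We write $\cF(p,q')$ for the fiber of $P$.
\end{notation}

\begin{lemma}\label{lem.fibration}
With this notation:
\begin{enumerate}
\item $P$ is a split fibration with a $G$-invariant splitting, so that $\Tw(\cE)\cong\int\cF$;
\item there is an equivariant natural transformation $\pi:\cF(p,q')\to\Tw(\cK_{p,q'})$ whose components have right adjoints, and these adjunctions are compatible with the action.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f=(\alpha,\beta,m):(p,q,x)\to(p',q',x')$, and let $a:[p_0]\to[p]$ and $a':[q_0]\to[q']$.
Put
\begin{align*}
U_a&:=(a,1,\id):(p_0,q,(a,1)^*x)\to(p,q,x),\\
V_{a'}&:=(1,a',\id):(p',q',x')\to(p',q_0,(1,a')^*x').
\end{align*}
A morphism into $(p,q,x)$ whose first entry is $a\alpha_0$ factors uniquely as $U_aU_0$, where $U_0$ has first entry $\alpha_0$.
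The dual statement holds for $V_{a'}$.
Therefore $(U_a,V_{a'}):V_{a'}fU_a\to f$ is a cartesian lift of $(a,a')$.
These lifts contain the identities, are closed under composition, and are permuted by $G$.

(2) A morphism $(\alpha,\beta,m)\to(\bar\alpha,\bar\beta,\bar m)$ of $\cF(p,q')$ is a pair $\bigl((1,\beta_1,u),(\alpha_1,1,v)\bigr)$ such that
\begin{equation}\label{eq.fiber}
\alpha=\alpha_1\bar\alpha,\qquad\beta=\beta_1\bar\beta,\qquad
m=(\bar\alpha,1)^*v\circ\bar m\circ(1,\bar\beta)^*u .
\end{equation}
(In this proof the bars are only labels.)
Let $\pi$ send $(\alpha,\beta,m)$ to $m$, and this morphism to $\bigl((1,\bar\beta)^*u,(\bar\alpha,1)^*v\bigr)$.
The composition formula in $\cE$ shows that $\pi$ is a functor.
Pullback along $(a,a')$ sends $(\alpha,\beta,m)$ to $(\alpha a,\beta a',(a,a')^*m)$, and replaces $u$ and $v$ by $(a,1)^*u$ and $(1,a')^*v$.
Hence $\pi$ is natural.
It is equivariant because odd elements exchange the roles of $(\beta,u)$ and $(\alpha,v)$.

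If $\bar\alpha$ and $\bar\beta$ are identities, then \eqref{eq.fiber} says that $\alpha_1=\alpha$, $\beta_1=\beta$ and $m=v\bar mu$.
So morphisms $(\alpha,\beta,m)\to(1,1,\bar m)$ correspond bijectively under $\pi$ to morphisms $m\to\bar m$.
Thus $\bar m\mapsto(1,1,\bar m)$ is right adjoint to $\pi$.
This functor and the unit $\bigl((1,\beta,\id),(\alpha,1,\id)\bigr)$ are equivariant, and the counit is the identity.
\end{proof}

\begin{theorem}\label{thm.twosided}
Suppose that $n=\infty$, or that $\cK$ takes values in sets and its nondegenerate bisimplices have bidegrees $(p,q)$ with $p+q\leq n$.
Then $B\cE_n(\cK)\simeq_G\|\cK\|$.
\end{theorem}

\begin{proof}
Write $\Tw\cK$ for the functor $(p,q)\mapsto\Tw(\cK_{p,q})$ on $\cI^{\op}$.
We have maps of $G$-simplicial sets
\[
N\Tw(\cE)\longleftarrow\hc(\cF)\xrightarrow{\ \pi\ }\hc(\Tw\cK)
\longrightarrow\bigl([k]\mapsto N_k\Tw(\cK_{k,k})\bigr).
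\]
The first is Thomason's map, using Lemma~\ref{lem.fibration}~(1), and the third is given by last vertices.
By Lemma~\ref{lem.fixed}~(1), it suffices to show that all three are $G$-equivalences.

Let $H\leq G$.
The category $\cI^H$ is $\cI$ if $H$ is even, and the diagonal copy of $\Delta_{\leq n}$ if $H$ is odd.
The $H$-fixed points of $\int F$ and of $\hc(F)$, for $F=\cF$ or $F=\Tw\cK$, are the same constructions for the functor $i\mapsto F(i)^H$ on $\cI^H$.
So the first map is a weak equivalence on $H$-fixed points by Theorem~\ref{thm.quoted}~(2).
The second is one because the adjunctions of Lemma~\ref{lem.fibration}~(2) restrict to fixed categories.

For the third, put $Z^j_{p,q}:=N_j\Tw(\cK_{p,q})$.
On $H$-fixed points, the map is the diagonal of a map of bisimplicial sets.
In degree $j$ this is the map of Lemma~\ref{lem.lastvertex} for $(Z^j)^H$ if $H$ is even, and for $(\diag Z^j)^H$ if $H$ is odd.
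The hypothesis of that lemma is empty when $n=\infty$.
In the other case $Z^j=\cK$, and $\diag\cK$ is a quotient of a coproduct of products $\Delta^p\times\Delta^q$ with $p+q\leq n$.
So the hypothesis holds for $\cK$, for $\diag\cK$, and for their subobjects.
\end{proof}

\section{The equivariant Fiedorowicz theorem}\label{sec.finite}

We first model the spaces in question by $1$-reduced $(G,w)$-simplicial sets (Proposition~\ref{prop.model}).
Next we turn such a model into an aperiodic monoid (Theorem~\ref{thm.realize}).
The last subsection proves that the conditions on the fixed sets are necessary.

\subsection{Models with trivial $1$-skeleton}

\begin{definition}
A $G$-complex $X$ is \emph{admissible} if $X^H$ is simply connected for every even $H$ and connected for every odd $H$.
\end{definition}

Collapsing a skeleton creates extra spheres.
The following lemma removes them again.

\begin{lemma}\label{lem.cells}
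Let $k\in\{0,1\}$, and let $Y$ be a $k$-reduced $(G,w)$-simplicial set with
\[
|Y|\simeq_G X\vee\bigvee_{j\in J}(G/H_j)_+\wedge S^{k+1},
\]
where every $H_j$ is even.
Then $X\simeq_G|Y'|$ for a $k$-reduced $(G,w)$-simplicial set $Y'$.
If $G$, $Y$ and $J$ are finite, then $Y'$ can be taken finite.
\end{lemma}

\begin{proof}
Let $\varphi_j:S^{k+1}\to|Y|^{H_j}=|Y^{H_j}|$ correspond to the sphere at the identity coset.
Attaching cells $G/H_j\times D^{k+2}$ along the $\varphi_j$ gives a space equivalent to $X$.
We realize these attachments simplicially.

By Theorem~\ref{thm.quoted}~(3), $\varphi_j$ is represented by a map $f_j:W_j\to Y^{H_j}$ from a finite subdivided sphere.
Let $T_j\subseteq W_j$ be a vertex if $k=0$, and a maximal tree if $k=1$.
Since $Y$ is $k$-reduced, $f_j$ factors through $W_j/T_j$, which is weakly equivalent to $W_j$.
Consider the inclusion
\[
W_j/T_j\subseteq C_j:=(W_j\star\Delta^0)/(T_j\star\Delta^0).
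\]
The target is contractible.
Its new nondegenerate simplices are the cones on the simplices of $W_j$ outside $T_j$, so they have dimension greater than $k$.

For a simplicial set $W$ and an even subgroup $H$, let $G\times_HW$ be the $(G,w)$-simplicial set with a copy of $W$ for each even coset of $H$ and a copy of $W^{\op}$ for each odd coset.
Its realization is $G/H\times|W|$.
Its maps to $Y$ are the maps $W\to Y^H$.
Let $Y'$ be obtained from $Y$ by attaching each $G\times_{H_j}C_j$ along $G\times_{H_j}(W_j/T_j)$.
Then $Y'$ is $k$-reduced, and $|Y'|$ is the required homotopy pushout.
\end{proof}

\begin{lemma}\label{lem.double}
Let $Z$ be a $0$-reduced $G$-simplicial set.
There is a $0$-reduced $(G,w)$-simplicial set $Y$ with $|Y|\simeq_G|Z|$ in which every nondegenerate edge has even stabilizer.
If $Z$ is finite, then so is $Y$.
\end{lemma}

\begin{proof}
Put
\[
\widehat Z:=\colim_{\Delta^k\to Z}N([k]\star[k]^{\op}).
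\]
Even elements act through $Z$.
Odd elements act through $Z$ and by reversing $[k]\star[k]^{\op}$.

Write a point of $|N([k]\star[k]^{\op})|$ as a pair $(s,t)$ of nonnegative vectors indexed by $[k]$, with total sum $1$.
Reversal exchanges $s$ and $t$.
The map $(s,t)\mapsto s+t$ to $|\Delta^k|$, its section $s\mapsto(s/2,s/2)$, and the straight-line homotopy onto this section are natural in $[k]$ and compatible with reversal.
Hence $|\widehat Z|\simeq_G|Z|$.

The simplicial set $\widehat Z$ has two vertices, which odd elements exchange.
So an edge fixed by an odd element joins the two vertices.
The set of edges joining them is $\colim_{\Delta^k\to Z}([k]\times[k])$.
Splitting the pairs $(i,j)$ into those with $i\leq j$ and those with $i\geq j$ identifies it with $Z_1\amalg_{Z_0}Z_1$.
Odd elements exchange the two copies of $Z_1$.
Therefore the only edge fixed by an odd element is the edge $\epsilon$ given by the point $Z_0$.
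It spans a $G$-contractible copy of $\Delta^1$, and we take $Y:=\widehat Z/\epsilon$.
\end{proof}

\begin{proposition}\label{prop.model}
If $X$ is admissible, then $X\simeq_G|Y|$ for a $1$-reduced $(G,w)$-simplicial set $Y$.
If $G$ and $X$ are finite, then $Y$ can be taken finite.
\end{proposition}

\begin{proof}
Recall that if the inclusion of a based $G$-subcomplex $A\subseteq B$ is based $G$-null-homotopic, then $B/A\simeq_G B\vee\Sigma A$.
Recall also that based $G$-homotopy classes of maps $(G/H)_+\wedge S^k\to B$ correspond to elements of $\pi_k(B^H)$.

Choose a $G$-simplicial set $Z$ with $|Z|\simeq_G X$.
In general the singular complex will do.
In the finite case we obtain a finite $Z$ by attaching one orbit of cells at a time, using Theorem~\ref{thm.quoted}~(3).
As $X^G$ is nonempty, $Z$ has a fixed vertex, which we take as base point.

The set $Z_0$ is a wedge of based orbits $(G/H_j)_+$.
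All fixed sets of $X$ are connected, so
\[
|Z/Z_0|\simeq_G X\vee\bigvee_j(G/H_j)_+\wedge S^1 .
\]
Lemma~\ref{lem.cells}, applied with $k=0$ and with the trivial homomorphism in place of $w$, gives a $0$-reduced $G$-simplicial set modelling $X$.

Apply Lemma~\ref{lem.double} to this model, and call the result $Y^0$.
Then $|\sk_1Y^0|$ is a wedge of spaces $(G/H'_j)_+\wedge S^1$ with every $H'_j$ even.
The sets $X^{H'_j}$ are simply connected, so
\[
|Y^0/\sk_1Y^0|\simeq_G X\vee\bigvee_j(G/H'_j)_+\wedge S^2 .
\]
Lemma~\ref{lem.cells} with $k=1$ now gives $Y$.
Each step preserves finiteness.
\end{proof}

\subsection{The monoid of a $1$-reduced simplicial set}

To apply Lemma~\ref{lem.based}, we need a bisimplicial set which is trivial on both axes.
It is obtained by collapsing the axes of the total d\'ecalage.

\begin{construction}
Let $Y$ be a $1$-reduced $(G,w)$-simplicial set, and put
\[
(\Dec Y)_{p,q}:=Y([p]\star[q]^{\op}).
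\]
Reversal turns $[p]\star[q]^{\op}$ into $[q]\star[p]^{\op}$.
So $\Dec Y$ is a bisimplicial $(G,w)$-category with values in sets, and $\diag\Dec Y=\sd Y$.
Define subobjects $A',A''\subseteq\Dec Y$ by
\[
A'_{p,q}:=({!},1)^*(\Dec Y)_{0,q}
\quad\text{and}\quad
A''_{p,q}:=(1,{!})^*(\Dec Y)_{p,0}.
\]
Odd elements exchange them.
We put $\Pi(Y):=\Dec Y/(A'\cup A'')$, so that $\Pi(Y)_{p,0}$ and $\Pi(Y)_{0,q}$ are points.
\end{construction}

\begin{lemma}\label{lem.axes}
The bisimplicial set $\Pi(Y)$ has the following properties.
\begin{enumerate}
\item $\|\Pi(Y)\|\simeq_G|Y|$.
\item Its nondegenerate bisimplices satisfy $p+q\leq\dim Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem.fixed}~(1), it is enough to show that $\diag(A'\cup A'')$ has contractible fixed sets.
The map $({!},1)^*$ is injective, so $\diag A'$ is the simplicial set $[q]\mapsto Y([0]\star[q]^{\op})$.
This has an extra degeneracy and is homotopy equivalent to the point $Y_0$.
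The same holds for $A''$.
An element of $A'\cap A''$ is degenerate from bidegree $(0,0)$, and $(\Dec Y)_{0,0}=Y_1$ is a point.
So $\diag(A'\cup A'')$ is a wedge of two contractible simplicial sets.

For even $H$, its fixed set is the same construction for $Y^H$, which is again $1$-reduced.
For odd $H$, its fixed set lies in $\diag(A'\cap A'')$, so it is a point.

(2) Let $y\in Y([p]\star[q]^{\op})$ be nondegenerate as a bisimplex.
Write $y=\sigma^*y_0$ with $\sigma$ surjective and $y_0$ a nondegenerate simplex.
Then $\sigma$ is injective on $[p]$ and on $[q]^{\op}$, so it identifies at most one pair of vertices.
Hence $\dim y_0\geq p+q$.
\end{proof}

\begin{theorem}\label{thm.realize}
Let $Y$ be a $1$-reduced $(G,w)$-simplicial set of dimension $n\leq\infty$.
Then $M(\cE_n(\Pi(Y)))$ is an aperiodic $(G,w)$-monoid whose classifying space is $G$-homotopy equivalent to $|Y|$.
It is finite if $Y$ is finite.
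\end{theorem}

\begin{proof}
The category $\cE_n(\Pi(Y))$ is based by Lemma~\ref{lem.based}.
Its classifying space is equivalent to $|Y|$ by Theorem~\ref{thm.twosided} and Lemma~\ref{lem.axes}.
It is finite if $Y$ is.

The endomorphism monoid of $(p,q,x)$ embeds in $\End([p])\times\End([q])^{\op}$.
It is aperiodic, because every orbit of an order-preserving self-map of a finite chain is monotone and hence eventually constant.
For $p=q=0$ it is trivial.
Theorem~\ref{thm.wedge} finishes the proof.
\end{proof}

\begin{example}
For $Y=\Delta^2/\partial\Delta^2$, the bisimplicial set $\Pi(Y)$ has one nondegenerate bisimplex $x$ besides the base point, in bidegree $(1,1)$.
The endomorphisms of $(1,1,x)$ are the identity and the four pairs of constant maps.
This is the five-element monoid with classifying space $S^2$ of \cite{Fie84,Fie02}.
Reversal of $\Delta^2$ acts on it by transposition, and $|Y|$ is the $2$-sphere with a reflection.
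\end{example}

\begin{theorem}\label{thm.aperiodic}
A $G$-complex is equivalent to the classifying space of an aperiodic $(G,w)$-monoid if and only if it is admissible.
\end{theorem}

\begin{proof}
Sufficiency follows from Proposition~\ref{prop.model} and Theorem~\ref{thm.realize}.

Let $M$ be aperiodic.
For even $H$, the group $\pi_1B(M^H)$ is generated by the elements of $M^H$, and the relations $m^k=m^{k+1}$ make them trivial.
For odd $H$, let $h$ be an object of $\Sym(M^{H_0})$.
The element $h^k$ defines morphisms $h^{2k+1}\to h$ and $h^{2k}\to1$, whose sources agree for large $k$.
So $\Sym(M^{H_0})$ is connected, and Lemma~\ref{lem.fixed} gives the claim.
\end{proof}

\subsection{The obstruction for finite monoids}

A finite monoid may contain nontrivial groups, and then the preceding argument does not apply.
We use Miller's theorem to show that these groups cannot be detected in a finite complex.

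\begin{proposition}\label{prop.obstruction}
Let $\cC$ be a nonempty finite category in which all sets $\cC(c,c')$ are nonempty.
\begin{enumerate}
\item If $B\cC$ is homotopy equivalent to a finite complex, then it is simply connected.
\item If $\cC$ is a dagger category and $B\cC$ is $C_2$-homotopy equivalent to a finite $C_2$-complex $X$, then $X^{C_2}$ is connected.
\end{enumerate}
\end{proposition}

\begin{proof}
We first arrange that some endomorphism monoid is a group.
Let $M=\End(c)$ for an object $c$.
Choose an idempotent $e\in M$, self-adjoint in case~(2), for which $eMe$ has the fewest elements.
For $m\in eMe$, let $e'$ be the idempotent power of $m$ in case~(1), and of $m^\dagger m$ in case~(2).
Then $e'Me'\subseteq eMe$.
By minimality these monoids are equal, so $e'=e$.
Thus every element of $\Gamma:=eMe$ has a left inverse, and $\Gamma$ is a finite group.

Adjoin to $\cC$ the object $z=(c,e)$ of its idempotent completion.
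In case~(2) the result is again a dagger category.
By Lemma~\ref{lem.criterion}, the classifying space is unchanged, equivariantly in case~(2).
So we may assume that $\End(z)=\Gamma$.
For each object $a$, choose $v_a:z\to a$ and $u_a:a\to z$, with $v_z=\id$.

(1) The group $\pi_1(B\cC,z)$ is generated by the loops $v_{a'}^{-1}fv_a$ for $f:a\to a'$.
In the fundamental groupoid we have
\[
v_{a'}^{-1}fv_a=(u_{a'}v_{a'})^{-1}(u_{a'}fv_a).
\]
Hence $\Gamma\to\pi_1(B\cC,z)$ is surjective.
By Theorem~\ref{thm.quoted}~(4) it is also trivial.

(2) Each object $h:a\to a$ of $\Sym(\cC)$ receives a morphism from $v_a^\dagger hv_a\in\Gamma$.
So the $C_2$-map $\varphi:B\Gamma\to X$ is surjective on the components of the fixed sets.
It remains to show that, for fixed points $y$ and $y'$ of $B\Gamma$, the points $\varphi(y)$ and $\varphi(y')$ lie in the same component of $X^{C_2}$.

Let $C_2$ act on $\Map(B\Gamma,X)$ by conjugation.
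The inclusion of the constant maps is equivariant, and it is a weak equivalence by Theorem~\ref{thm.quoted}~(4).
It therefore induces a weak equivalence on homotopy fixed points.
The evaluations at $y$ and at $y'$ are equivariant retractions of it, so they induce the same map
\[
\pi_0\bigl(\Map(B\Gamma,X)^{hC_2}\bigr)\to\pi_0(X^{hC_2}).
\]
We apply this to the fixed point $\varphi$.
It follows that $\varphi(y)$ and $\varphi(y')$ define homotopic sections of the Borel fibration $X_{hC_2}\to BC_2$.

Write $H^*(BC_2;\mathbb F_2)=\mathbb F_2[t]$ and let $N>\dim X$.
The action is free away from $X^{C_2}$, so $H^{N+1}_{C_2}(X,X^{C_2};\mathbb F_2)=0$.
Hence there is a class in $H^N_{C_2}(X;\mathbb F_2)$ which restricts to $t^N$ on the component of $X^{C_2}$ containing $\varphi(y)$, and to zero on the other components.
Its pullbacks along the two sections agree.
So $\varphi(y')$ lies in that component.
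\end{proof}

\begin{theorem}[The equivariant Fiedorowicz theorem]\label{thm.finite}
Let $G$ be finite and let $X$ be a finite $G$-complex.
If $X$ is admissible, then $X\simeq_G BM$ for a finite aperiodic $(G,w)$-monoid $M$.
Conversely, if $X\simeq_G BM$ for any finite $(G,w)$-monoid $M$, then $X$ is admissible.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop.model} and Theorem~\ref{thm.realize}.

For the second, let $H$ be even.
Then $B(M^H)$ is equivalent to the finite complex $X^H$, and Proposition~\ref{prop.obstruction}~(1) applies.
Now let $H$ be odd.
Then $M^{H_0}$ is a one-object dagger category, and its classifying space is $H/H_0$-equivalent to the finite complex $X^{H_0}$.
By Proposition~\ref{prop.obstruction}~(2), $X^H$ is connected.
\end{proof}

\begin{remark}
The finiteness of $X$ is needed for the converse.
For example, the group of order two with the identity involution has a classifying space which is not simply connected, and its fixed set has two components.
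Note also that \cite[Conjecture~7.1]{BB26} proposes to weaken simple connectivity to finiteness of the fundamental group.
Miller's theorem excludes this, as in Proposition~\ref{prop.obstruction}~(1).
\end{remark}

\section{The equivariant McDuff theorem}\label{sec.mcduff}

We finally apply the two-sided construction to a bisimplicial monoid of loops (Theorem~\ref{thm.mcduff}).
The statements about dagger categories are then immediate (Corollary~\ref{cor.dagger}).

\subsection{The bisimplicial loop monoid}

The comparison below is a form of the usual delooping of a loop space with reversal; compare \cite{Moi13}.
We give the proof for general $(G,w)$.

\begin{construction}
Let $X$ be a $G$-complex with a fixed base point $x_0$.
Let $\Omega$ be the topological monoid of Moore loops $\gamma:[0,\ell]\to X$ at $x_0$.
An even element acts by $(g\gamma)(t)=g\gamma(t)$, and an odd element by $(g\gamma)(t)=g\gamma(\ell-t)$.

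Let $\cK(X)_{p,q}$ be the discrete monoid of continuous maps $|\Delta^p|\times|\Delta^q|\to\Omega$.
The group acts through $\Omega$, and odd elements also exchange the two variables.
This is a bisimplicial $(G,w)$-category with one object in each bidegree.
\end{construction}

\begin{proposition}\label{prop.loops}
If $X^H$ is connected for every even $H$, then $\|\cK(X)\|\simeq_G X$.
\end{proposition}

\begin{proof}
For a $G$-space $W$, let $S(W)$ be the $G$-simplicial set of maps $|\Delta^k|\times|\Delta^k|\to W$, with odd elements also exchanging the variables.
Restriction to the diagonal gives a natural map $S(W)\to\Sing W$.
Precomposition with $\mu(s,t):=(s+t)/2$ is an equivariant section of it.
For $\phi\in S(W)_k$ and $\tau:[k]\to[1]$, consider the map
\[
(s,t)\mapsto\phi\bigl((1-u)(s,t)+u(\mu,\mu)\bigr),
\quad\text{where }\mu=\mu(s,t)\text{ and }u=|\tau|(\mu)\in[0,1].
\]
This defines an equivariant simplicial homotopy from the identity to the other composite.
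So $S(W)\to\Sing W$ is a $G$-equivalence.

The edgewise subdivision of the nerve of $\Omega$ is a simplicial $G$-space $[j]\mapsto\Omega^{2j+1}$, and $N_j\Tw(\cK(X)_{k,k})=S(\Omega^{2j+1})_k$.
Hence $\|\cK(X)\|$ is $G$-equivalent to the realization of $[j]\mapsto\Sing(\Omega^{2j+1})$.
In the rest of the proof, simplicial spaces are realized after applying $\Sing$.

Let $Q$ be the space of pairs $(\gamma,t)$ with $\gamma\in\Omega$ of length $\ell$ and $0\leq t\leq\ell$.
The monoid $\Omega$ acts on $Q$ on both sides by concatenation, and odd elements replace $t$ by $\ell-t$.
We obtain a simplicial $G$-space $E_j:=\Omega^j\times Q\times\Omega^j$ and maps of simplicial $G$-spaces
\[
\Omega^{2\bullet+1}\longleftarrow E_\bullet\xrightarrow{\ \mathrm{ev}\ }X .
\]
Here $X$ is constant, the left map forgets $t$, and $\mathrm{ev}$ takes the value $\gamma(t)$.
The left map is a levelwise $G$-equivalence, with homotopy inverse $t=\ell/2$.

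Fix $H\leq G$ and $y\in X^H$.
Write $L$ for the Moore loops in $X^{H_0}$, and $P$ and $P'$ for the Moore paths in $X^{H_0}$ from $x_0$ to $y$ and from $y$ to $x_0$.
The map $E_j^H\to X^H$ is a fibration.
If $H$ is even, its fiber over $y$ is $(L^j\times P)\times(P'\times L^j)$.
If $H$ is odd, the second half of a fixed element is determined by the first, and the fiber is $L^j\times P$.

The space $X^{H_0}$ is connected, so concatenation with a chosen path gives equivalences of $L$-spaces $L\to P$ and $L\to P'$.
Hence the bar constructions $[j]\mapsto L^j\times P$ and $[j]\mapsto P'\times L^j$ have contractible realizations.
Since the base is constant, realization commutes with pullback along the path fibration at $y$.
So all homotopy fibers of $|E_\bullet^H|\to X^H$ are contractible, and $\mathrm{ev}$ realizes to a $G$-equivalence.
\end{proof}

\subsection{The main theorem and dagger categories}

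\begin{theorem}[The equivariant McDuff theorem]\label{thm.mcduff}
A $G$-complex $X$ is equivalent to the classifying space of a $(G,w)$-monoid if and only if $X^G$ is nonempty and $X^H$ is connected for every even $H$.
\end{theorem}

\begin{proof}
The vertex of $BM$ is fixed, and $(BM)^H=B(M^H)$ is connected for even $H$.

Conversely, choose $x_0\in X^G$.
The category $\cE_\infty(\cK(X))$ is based by Lemma~\ref{lem.based}.
Theorem~\ref{thm.wedge}, Theorem~\ref{thm.twosided} and Proposition~\ref{prop.loops} give
\[
BM(\cE_\infty(\cK(X)))\simeq_G B\cE_\infty(\cK(X))\simeq_G\|\cK(X)\|\simeq_G X .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor.dagger}
Let $X$ be a $C_2$-complex.
\begin{enumerate}
\item $X$ is equivalent to the classifying space of a dagger category if and only if each component of $X$ contains a fixed point.
\item If $X$ is finite, then it is equivalent to the classifying space of a finite dagger category if and only if each component is simply connected and meets $X^{C_2}$ in a connected space.
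\end{enumerate}
In both cases the category can be taken to be a disjoint union of monoids with involution.
\end{corollary}

\begin{proof}
Every object of a dagger category is a fixed point of its classifying space.
In a connected dagger category all sets of morphisms are nonempty, since the dagger turns every zigzag into a composable chain.
So the conditions are necessary, by Proposition~\ref{prop.obstruction} in case~(2).

Conversely, a component containing a fixed point is invariant.
Apply Theorem~\ref{thm.mcduff} or Theorem~\ref{thm.finite} to each component, and take the disjoint union.
\end{proof}

\begin{example}\label{ex.final}
Let $\sigma$ be the sign representation of $C_2$.
\begin{itemize}
\item The sphere $S^{a+b\sigma}$ is the classifying space of a monoid with involution exactly when $a+b\geq1$.
It is the classifying space of a finite one exactly when $a\geq1$ and $a+b\geq2$.
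In particular, the $2$-sphere with a half-turn cannot be realized by a finite monoid, although its underlying space can.
\item Complex projective space with complex conjugation is the classifying space of a finite aperiodic monoid with involution.
\item Let $F$ be a finite connected complex with trivial action.
Then $S^{2\sigma}\wedge F$ is admissible and has fixed set $F$.
So $F\simeq B\Sym(M)$ for a finite aperiodic monoid with involution $M$.
Every finitely presented group therefore occurs as $\pi_1((BM)^{C_2})$ for such an $M$.
\end{itemize}
\end{example}

\end{document}
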